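\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sna}{\operatorname{SNA}}
\newcommand{\na}{\operatorname{NA}}
\newcommand{\lip}{\operatorname{Lip}_0}
\newcommand{\fm}{\mathcal{F}(M)}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}

\begin{document}

\title[Non-norm-attaining Lipschitz functions]{A short proof of the spaceability of non-norm-attaining Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Choi, Jung, Lee and Rold\'an: for every infinite metric space $M$, there is an isometric copy of $\ell_\infty$ in $\lip(M)$ in which no non-zero element attains its norm on the Lipschitz-free space over $M$. The proof is self-contained. In particular, it does not assume the theorem of C\'uth and Johanis that $\ell_\infty$ embeds isometrically into $\lip(M)$, but reproves it. As an application, we recover the result that neither the strongly norm-attaining functions nor the remaining functions together with zero form a linear space.
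\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of a Banach space is called \textit{spaceable} when some closed infinite-dimensional subspace lies in $A\cup\{0\}$; see \cite{ABPS} for the history of this notion. All Banach spaces below are real, and $\na(X)$ is the set of functionals in $X^*$ that attain their norm on the unit ball of $X$. Under natural assumptions, $X^*\setminus\na(X)$ is spaceable when $X$ is a $C(K)$ or an $L_1(\mu)$ space \cite{AAAG07}, but this fails for some non-reflexive spaces \cite{GPacheco08}.

Let $M$ be a metric space with a base point $0$. We write $\lip(M)$ for the space of Lipschitz functions $f\colon M\to\bbr$ vanishing at $0$, normed by
\[
\|f\|=\sup_{p\neq q}\frac{|f(p)-f(q)|}{d(p,q)}.
\]
The quotient above is the \textit{slope} of $f$ at $(p,q)$. If some slope equals $\|f\|$, then $f$ \textit{strongly attains its norm}, and we write $f\in\sna(M)$. The \textit{Lipschitz-free space} $\fm$ is the closed span in $\lip(M)^*$ of the evaluations $\delta_p$, $p\in M$. Since $\|\delta_p-\delta_q\|=d(p,q)$, we have $\sna(M)\subseteq\na(\fm)$ under the usual identification $\fm^*=\lip(M)$. Besides this identification, our main proof uses only the linearization property of $\fm$ (see \cite{Weaver18} for both):
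\begin{itemize}
\item[(L)] If $Y$ is a Banach space and $F\colon M\to Y$ is $1$-Lipschitz, then there is a linear operator $T\colon\fm\to Y$ with $\|T\|\leq1$ and $T\delta_p=F(p)-F(0)$ for all $p\in M$.
\end{itemize}

For infinite $M$, the space $\lip(M)$ contains $\ell_\infty$ isomorphically by a result of M.~C\'uth, M.~Doucha and P.~Wojtaszczyk \cite{CDW16}, and isometrically by a result of M.~C\'uth and M.~Johanis \cite{CJ17}. Subspaces lying in $\sna(M)$ are studied in \cite{AMRT23,CJLR23,DMQR23}. Turning to the complement, G.~Choi, M.~Jung, H.~J.~Lee and \'O.~Rold\'an \cite{CJLR24} settled two questions for every infinite $M$.
\begin{enumerate}[label=(Q\arabic*)]
\item Must the functions outside $\sna(M)$ form a spaceable set?\label{q1}
\item Is either of $\sna(M)$ and $(\lip(M)\setminus\sna(M))\cup\{0\}$ ever a subspace?\label{q2}
\end{enumerate}
Their main theorem \cite[Theorem 2.2]{CJLR24} answers \ref{q1} in a strong form: even $(\lip(M)\setminus\na(\fm))\cup\{0\}$ contains $\ell_\infty$ isometrically. Its proof starts from the construction in \cite[Lemma 4, Theorem 5]{CJ17}. That construction treats accumulation points (in two subcases), bounded separated sequences and unbounded spaces, each with its own radii and estimates. Norm attainment is then excluded by contradiction, through approximation by finitely supported elements of $\fm$.

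In Section \ref{sec:main}, we prove the same theorem from scratch and shorten both stages. First, every infinite metric space contains a sequence whose distances behave like those of a star, $d(x_n,x_m)\sim s_n+s_m$. This takes a few lines, and afterwards one choice of radii and one estimate serve all spaces. Second, we treat the resulting cone functions as a single $1$-Lipschitz map into $\ell_1$, so that non-attainment becomes one strict inequality.

Several ingredients come from earlier work. Cones on disjoint, almost touching balls, taken with opposite signs along infinitely many infinite sets of indices, are the device of \cite[Lemma 4]{CJ17}. Iterated limits of distances occur in the separated case of \cite[Theorem 5]{CJ17}; see also \cite[Section 4]{CJLR23} for related constructions. Damping the coefficients by factors that increase to $1$ is the idea of \cite[Lemma 2.1]{CJLR24}. The link between operators into $\ell_1$ and isometric copies of $\ell_\infty$ in the dual is known from P.~N.~Dowling \cite{Dowling00}, and (L) is applied to cones in \cite{CJ17} to build a projection. None of these results is assumed here.

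In Section \ref{sec:linear}, which is not needed for the main theorem, we deduce the negative answer to \ref{q2} given in \cite[Theorem 3.3]{CJLR24}. Unlike the original argument, ours does not rely on the embedding of $c_0$ constructed in \cite{DMQR23}.

\section{Spaceability of non-norm-attaining Lipschitz functions}\label{sec:main}

Throughout, $w_n:=n/(n+1)$, so that $0<w_n<1$ and $w_n$ increases to $1$. We begin with the only geometric fact that we need.

\begin{lemma}\label{lem:star}
For every infinite metric space $M$, there are points $x_n\in M$ and numbers $s_n>0$ such that
\begin{equation}\label{eq:star}
w_m\leq\frac{d(x_n,x_m)}{s_n+s_m}\leq\frac1{w_m}\qquad\text{whenever } n<m.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to arrange that
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\frac{d(x_n,x_m)}{s_n+s_m}=1\qquad\text{for each fixed } n.
\end{equation}
Indeed, \eqref{eq:star} then holds for a subsequence of the pairs $(x_n,s_n)$: choose its $m$-th term far enough along to meet the $m-1$ conditions imposed by the earlier terms.

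If $M$ is unbounded, take $x_n\neq0$ with $s_n:=d(x_n,0)\to\infty$. Then \eqref{eq:limit} follows from $|d(x_n,x_m)-s_m|\leq s_n$.

If $M$ is bounded, take distinct points $x_n$. By a diagonal argument we may assume that $\rho_n:=\lim_m d(x_n,x_m)$ exists for every $n$, and then that $\rho_n\to2c$ for some $c\geq0$. Put $s_n:=\rho_n-c$. All but finitely many $s_n$ are positive: if $c>0$ because $s_n\to c$, and if $c=0$ because $\rho_n+\rho_k\geq d(x_n,x_k)>0$ for $n\neq k$. Discard the exceptions. As $m\to\infty$, both $d(x_n,x_m)$ and $s_n+s_m$ tend to $\rho_n>0$, which gives \eqref{eq:limit}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{CJLR24}}]\label{thm:main}
Let $M$ be an infinite metric space. There is a linear isometry $a\mapsto h_a$ from $\ell_\infty$ into $\lip(M)$ such that $h_a\notin\na(\fm)$ for every $a\neq0$.
\end{theorem}

\begin{proof}
Take $x_n$ and $s_n$ from Lemma \ref{lem:star}, and put
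\[
r_n:=w_ns_n,\qquad f_n(p):=\max\{r_n-d(p,x_n),0\},\qquad F(p):=(f_n(p))_{n\in\bbn}.
\]
For $n<m$ we have $r_n+r_m\leq w_m(s_n+s_m)\leq d(x_n,x_m)$. Thus the open balls with centers $x_n$ and radii $r_n$ are disjoint. So $F(p)$ has at most one non-zero coordinate, and $F(x_n)=r_ne_n$, where $e_n$ is the $n$-th unit vector.

The map $F\colon M\to\ell_1$ is $1$-Lipschitz. Indeed, if $F(p)$ and $F(q)$ lie on a common coordinate axis, this holds because each $f_n$ is $1$-Lipschitz. Otherwise $f_n(p)>0$ and $f_m(q)>0$ for some $n\neq m$, and
\[
\|F(p)-F(q)\|_1=r_n+r_m-d(p,x_n)-d(q,x_m)\leq d(x_n,x_m)-d(p,x_n)-d(q,x_m)\leq d(p,q).
\]
Let $T\colon\fm\to\ell_1$ be the operator given by (L).

Partition $\bbn$ into sets $N_1,N_2,\dots$, each containing infinitely many even and infinitely many odd numbers. For $a\in\ell_\infty$, define
\[
b_n:=(-1)^nw_na_k\quad(n\in N_k),\qquad h_a:=T^*b=\sum_n b_n\bigl(f_n-f_n(0)\bigr),
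\]
where the sum is pointwise. The map $a\mapsto h_a$ is linear. Fix $a\neq0$.

Let $\mu\in\fm$ with $\|\mu\|\leq1$. Since $\|T\mu\|_1\leq1$ and every $w_n<1$,
\begin{equation}\label{eq:upper}
|\langle h_a,\mu\rangle|=|\langle b,T\mu\rangle|\leq\|a\|_\infty\sum_n w_n|(T\mu)_n|<\|a\|_\infty.
\end{equation}
On the other hand, if $n<m$ belong to $N_k$ and have opposite parity, then \eqref{eq:star} gives
\begin{equation}\label{eq:lower}
\frac{|h_a(x_n)-h_a(x_m)|}{d(x_n,x_m)}
=\frac{|b_nr_n-b_mr_m|}{d(x_n,x_m)}
=|a_k|\,\frac{w_n^2s_n+w_m^2s_m}{d(x_n,x_m)}\geq|a_k|\,w_n^3.
\end{equation}
Here $n$ can be arbitrarily large, so $\|h_a\|\geq|a_k|$ for every $k$. Together with \eqref{eq:upper}, this shows that $\|h_a\|=\|a\|_\infty$. As \eqref{eq:upper} is strict, this norm is not attained.
\end{proof}

Because $\sna(M)\subseteq\na(\fm)$, the answer to \ref{q1} follows.

\begin{corollary}[{\cite[Corollary 2.3]{CJLR24}}]\label{cor:sna}
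If $M$ is infinite, then there is an isometric copy of $\ell_\infty$ in $(\lip(M)\setminus\sna(M))\cup\{0\}$.
\end{corollary}

\section{Non-linearity of $\sna(M)$ and of its complement}\label{sec:linear}

We now turn to \ref{q2}. Slopes are unchanged by adding constants, so we identify a Lipschitz function $f$ with $f-f(0)$. A \textit{nearest neighbor} of $p$ is a point $q\neq p$ that minimizes $d(p,q)$. If $p$ is isolated, then the indicator $\chi_p$ of $\{p\}$ is Lipschitz, and its non-zero slopes are the numbers $1/d(p,q)$. Hence $\chi_p\in\sna(M)$ exactly when $p$ has a nearest neighbor.

\begin{lemma}\label{lem:quotient}
Let $A\subseteq M$ be closed and non-empty, with $M\setminus A$ infinite. Then some Lipschitz function vanishing on $A$ does not belong to $\sna(M)$.
\end{lemma}

\begin{proof}
Let $\pi\colon M\to M/A$ collapse $A$ to a base point, and give $M/A$ the usual quotient metric
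\[
d'(\pi x,\pi y)=\min\{d(x,y),\,d(x,A)+d(y,A)\}.
\]
By Corollary \ref{cor:sna}, there is $g\in\lip(M/A)\setminus\sna(M/A)$. Since $d'(\pi x,\pi y)\leq d(x,y)$, every slope of $h:=g\circ\pi$ is less than $\|g\|$. Since $h$ vanishes on $A$, we also have $|h(x)-h(y)|\leq\|h\|\,d'(\pi x,\pi y)$, so $\|g\|\leq\|h\|$. Thus $h\notin\sna(M)$.
\end{proof}

In Claim B below, the ideas of changing one coefficient and of adding a distance function come from \cite[Section 3]{CJLR24}.

\begin{theorem}[{\cite[Theorem 3.3]{CJLR24}}]\label{thm:linear}
If $M$ is infinite, then neither $\sna(M)$ nor $Z:=(\lip(M)\setminus\sna(M))\cup\{0\}$ is a linear space.
\end{theorem}

\begin{proof}
\textbf{Claim A}: $\sna(M)$ is not linear.

Suppose that it is. For $p\neq q$, let $A_{p,q}$ be the closure of $\{q\}\cup\{x:d(p,x)<d(p,q)\}$, and let $u:=\max\{d(p,q)-d(p,\cdot),0\}$. If $h\geq0$ is $1$-Lipschitz and vanishes on $A_{p,q}$, then $u$ and $u+h=\max\{u,h\}$ are $1$-Lipschitz and have slope $1$ at $(p,q)$. Both lie in $\sna(M)$, and therefore so does $h$. By scaling and taking positive and negative parts, every Lipschitz function vanishing on $A_{p,q}$ lies in $\sna(M)$. Lemma \ref{lem:quotient} now shows that $M\setminus A_{p,q}$ is finite for all $p\neq q$.

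In particular, no point has a nearest neighbor, since a nearest neighbor $q$ of $p$ would give $A_{p,q}=\{p,q\}$. So we can choose $p,q,x$ with $0<d(p,q)<d(p,x)$. The point $x$ lies in the finite open set $M\setminus A_{p,q}$, so it is isolated. As $\chi_x$ vanishes on $A_{p,q}$, it belongs to $\sna(M)$. Thus $x$ has a nearest neighbor, a contradiction.

\textbf{Claim B}: $Z$ is not linear.

Suppose that it is. In the proof of Theorem \ref{thm:main}, take $a=(1,1,\dots)$, so that $b_1=-1/2$. Replacing $b_1$ by $1/2$ affects neither \eqref{eq:upper} nor \eqref{eq:lower} for $n>1$. Hence $h_a$ and $h_a+f_1$ both lie in $Z$, and so does $f_1$. As $f_1$ is not constant, $f_1\notin\sna(M)$.

Write $p=x_1$. No $q\neq p$ satisfies $d(p,q)\leq r_1$, for otherwise $f_1$ would have slope $1$ at $(p,q)$. Therefore $p$ is isolated, $f_1=r_1\chi_p$, and $p$ has no nearest neighbor. The function $g:=\chi_p-d(p,\cdot)$ has slope $1+1/d(p,q)$ at $(p,q)$ and slope at most $1$ at pairs not containing $p$, so $g\in Z$. But then $d(p,\cdot)=\chi_p-g\in Z$, although this function is non-constant and strongly attains its norm. This contradiction completes the proof.
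\end{proof}

\end{document}
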